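\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}

\title{A Short Proof of the Cs\"ornyei--Stull Bound for Radial Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cs\"ornyei and Stull proved that if $X,Y\subseteq\R^2$ are Borel, and $X$ has positive dimension and lies in no line, then
$$\sup_{x\in X}\dim_H\pi_x(Y\setminus\{x\})\ge\min\{(\dim_H X+\dim_H Y)/2,\ \dim_H Y,\ 1\}.$$
We give a short proof of this bound and of its counterpart for collinear $X$. Apart from textbook measure theory, the only input is the incidence estimate of Ren and Wang. We use neither Kolmogorov complexity nor any earlier theorem on radial projections.
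\end{abstract}

\maketitle

\section{Introduction}

For $x\in\R^2$, let
$$\pi_x(y)=\frac{y-x}{|y-x|},\qquad y\in\R^2\setminus\{x\},$$
be the radial projection from $x$. How large must a set $Y$ look from the best viewpoint in a set $X$? Orponen \cite{Orp19} obtained lower bounds valid for sets of arbitrarily small positive dimension. Orponen, Shmerkin and Wang \cite{OSW24} then proved the following.

\begin{theorem}\label{thm:OSW}
If $X,Y\subseteq\R^2$ are Borel and no line contains $X$, then
$$\sup_{x\in X}\dim_H\pi_x(Y\setminus\{x\})\ge\min\{\dim_H X,\dim_H Y,1\}.$$
\end{theorem}

Write
$$\gamma(s,t)=\min\{(s+t)/2,\ t,\ 1\}.$$
The purpose of this note is to reprove the following strengthening, due to Cs\"ornyei and Stull \cite[Theorem 1.3]{CS25}.

\begin{theorem}\label{thm:main}
Let $X,Y\subseteq\R^2$ be Borel, with $\dim_H X>0$. When no line contains $X$,
\begin{equation}\label{eq:main1}
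\sup_{x\in X}\dim_H\pi_x(Y\setminus\{x\})\ge\gamma(\dim_H X,\dim_H Y).
\end{equation}
When $X$ lies in a line $\ell$,
\begin{equation}\label{eq:main2}
\sup_{x\in X}\dim_H\pi_x(Y\setminus\{x\})\ge\gamma(\dim_H X,\dim_H(Y\setminus\ell)).
\end{equation}
\end{theorem}

\begin{remark}
After a projective transformation, \eqref{eq:main2} becomes the sharp exceptional set estimate for orthogonal projections, which Ren and Wang \cite{RW23} deduced from their incidence estimate. So an input of that depth is to be expected. We quote the same incidence estimate as \cite{CS25} does; see Theorem \ref{thm:RW}.
\end{remark}

The proof in \cite{CS25} also uses the thin tubes theorem of \cite{OSW24}, the point-to-set principle, symmetry of information, and two translations of the incidence estimate into Kolmogorov complexity. None of these is needed here. We put Frostman measures $\mu,\nu$ with exponents $s,t$ on $X,Y$, and attach two numbers $\alpha,\beta$ to each pair $(x,y)$. They are the exponents with which the $\mu$-mass and the $\nu$-mass of a tube around the line $xy$ decay as the tube shrinks. Apart from the trivial case in which $\nu$ charges a line, almost every pair satisfies
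$$\alpha,\beta>0,\qquad \beta\ge\gamma(\alpha,t),\qquad \alpha\ge\gamma(\beta,s).$$
Positivity comes from the Cauchy--Schwarz inequality. The other two inequalities come from comparing the incidence estimate with the trivial bound $\sum_T\mu(T)\nu(T)\lesssim1$. Together they force $\beta\ge\gamma(s,t)$. The simplification comes from measuring the \emph{whole} mass of each tube. This makes every step an almost everywhere statement, so there is no set of good pairs to be refined from one step to the next, and no iteration.

Several ideas are borrowed. Applying the Ren--Wang estimate from both sides and solving the resulting inequalities is the strategy of \cite{CS25}, and our bound on $\sum_T\mu(T)\nu(T)$ does the job of their inequality for the complexity of a line. Exchanging the two measures to improve an exponent goes back to \cite{SW25,OSW24}, and \cite{OSW24} drives this by counting tubes with a Furstenberg estimate. Lemma \ref{lem:positive} is a version of a result of Orponen \cite{Orp19}; see also \cite[Section 6]{LS20} and \cite[Appendix B]{Shm23}. Its proof keeps his idea that heavy tubes cluster, used along a rapidly decreasing sequence of scales. Working with $\mu+\nu$ reduces the induction to one $L^2$ count in the style of C\'ordoba \cite{Cor77}.

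Higher-dimensional extensions of Theorem \ref{thm:main} have just appeared in \cite{BRW26} and \cite{Sharp26}, and both works also treat the plane. We have seen only parts of these two preprints. Our comparison is therefore with \cite{CS25}, and we claim no priority for avoiding algorithmic methods.

\section{Preliminaries}

\subsection{Discretized incidences}

Scales $\delta,r$ of squares and tubes are always taken from $\{1,\frac12,\frac14,\dots\}$. Let $\D_\delta$ be the family of half-open dyadic squares of side $\delta$ in $[0,1)^2$. The point $(a,b)$ is \emph{dual} to the line $\{z\in\R^2:z_2=az_1+b\}$. A \emph{$\delta$-tube} is the union of the lines dual to the points of a square in $\D_\delta$, and $\T^\delta$ is the family of all $\delta^{-2}$ such tubes. Inclusions between tubes mirror those between their dual squares. We write $d(T,T')$ for the distance between the centers of the dual squares of $T$ and $T'$.

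A non-empty family $\cP\subseteq\D_\delta$ is a \emph{$(\delta,s,C)$-set} if, for every $r\ge\delta$, each square of $\D_r$ contains at most $Cr^s|\cP|$ members of $\cP$. The same definition applies to tubes. The following is \cite[Theorem 4.1]{RW23}.

\begin{theorem}[Ren--Wang]\label{thm:RW}
Given $\sigma\in(0,1]$, $t\in(0,2]$ and $\eps>0$, there is $\eta>0$ such that the following is true for all sufficiently small $\delta$ and all $M\in\N$. Let $\cP\subseteq\D_\delta$ be a $(\delta,t,\delta^{-\eta})$-set. For each $Q\in\cP$, let $\T(Q)\subseteq\T^\delta$ be a $(\delta,\sigma,\delta^{-\eta})$-set of $M$ tubes, all meeting $Q$. Then
$$\Big|\bigcup_{Q\in\cP}\T(Q)\Big|\ge\delta^{-\gamma(\sigma,t)+\eps}M.$$
\end{theorem}

The statement in \cite{RW23} uses balls instead of dyadic squares and has an implicit constant. Both differences are absorbed by adjusting $\eta$ and $\eps$.

We need one geometric fact: if $T,T'\in\T^\delta$ and $z,w\in T\cap T'\cap[0,1]^2$, then
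\begin{equation}\label{eq:geom}
|z-w|\,d(T,T')\lesssim\delta.
\end{equation}
To see this, let $(a,b)$ and $(a',b')$ be the centers of the dual squares. The function $\xi\mapsto(a-a')\xi+(b-b')$ has modulus at most $2\delta$ at $z_1$ and at $w_1$, so $|z_1-w_1|\,d(T,T')\lesssim\delta$. Since $|z-w|\le2|z_1-w_1|+2\delta$, this gives \eqref{eq:geom}.

\subsection{Measures and exponents}\label{sec:setup}

A Borel probability measure $\mu$ is \emph{$s$-Frostman} if $\mu(B(z,r))\le Cr^s$ for some $C$ and all balls. By Frostman's lemma \cite[Chapter 8]{Mat95}, a Borel set of dimension greater than $s>0$ contains the compact support of such a measure.

From now until the end of Section \ref{sec:mass}, $\mu$ is $s$-Frostman and $\nu$ is $t$-Frostman, where $s,t\in(0,2]$. They are supported in the closed discs of radius $\frac1{100}$ about $(\frac14,\frac12)$ and $(\frac34,\frac34)$, respectively. Implicit constants may depend on $\mu,\nu,s,t$. We put $\Prob=\mu\times\nu$, and a \emph{pair} means an element $(x,y)$ of $\spt\mu\times\spt\nu$.

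The line $\ell_{xy}$ through a pair has its dual point in $[0,1)^2$. Let $T_\delta(x,y)$ be the $\delta$-tube whose dual square contains that point. These tubes contain $x$ and $y$, and they decrease as $\delta\to0$. By \eqref{eq:geom},
\begin{equation}\label{eq:overlap}
\#\{T\in\T^\delta:x,y\in T\}\lesssim1\qquad\text{for every pair }(x,y).
\end{equation}
Integrating against $\Prob$ gives
\begin{equation}\label{eq:sum}
\sum_{T\in\T^\delta}\mu(T)\nu(T)\lesssim1.
\end{equation}
Finally, define Borel functions of the pair, with values in $[0,\infty]$, by
$$\alpha(x,y)=\liminf_{\delta\to0}\frac{\log\mu(T_\delta(x,y))}{\log\delta},\qquad
\beta(x,y)=\liminf_{\delta\to0}\frac{\log\nu(T_\delta(x,y))}{\log\delta}.$$

\section{Mass of tubes}\label{sec:mass}

\begin{lemma}\label{lem:positive}
If $\nu$ vanishes on every line, then $\alpha>0$ and $\beta>0$ almost everywhere.
\end{lemma}

\begin{proof}
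Let $\omega=\mu+\nu$ and $\theta=\min\{s,t\}$. As $\mu$ has no atoms, it charges only countably many lines, and their union is $\nu$-null. So almost every pair has $\omega(\ell_{xy})=0$, and hence $\omega(T_\delta(x,y))\to0$ as $\delta\to0$.

Fix $c\in(0,1)$ and a small scale $\delta_0$. For $k\ge0$, set
$$\delta_k=\delta_0^{2^k},\qquad h_k=c\,2^{-k-2^k},\qquad E_k=\{(x,y):\omega(T_{\delta_k}(x,y))>h_k\}.$$
We take $\delta_0$ so small that $\Prob(E_0)\le c$.

To estimate $\Prob(E_{k+1}\setminus E_k)$, list the distinct tubes $T_{\delta_k}(x,y)$ with $(x,y)\in E_{k+1}\setminus E_k$ as $T_1,\dots,T_N$. Each $T_i$ has $\omega(T_i)\le h_k$ and contains a $\delta_k^2$-tube $S_i$ with $\omega(S_i)>h_{k+1}$. For each $i$, all but at most nine indices $j$ satisfy $d(S_i,S_j)\ge\delta_k$. For those $j$, the set $S_i\cap S_j\cap[0,1]^2$ has diameter $\lesssim\delta_k$ by \eqref{eq:geom}, so
$$\omega(S_i\cap S_j)\le C\delta_k^\theta\le\tfrac14h_{k+1}^2.$$
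Here $C\ge1$ depends only on the measures. The last inequality holds for all $k$ once $C\delta_0^\theta\le c^2/256$, because $\frac14h_{k+1}^2\ge(c^2/256)^{2^k}$.

Put $W=\sum_i\omega(S_i)\ge Nh_{k+1}$. Since $\omega$ has total mass $2$, the Cauchy--Schwarz inequality applied to $\sum_i\mathbf 1_{S_i}$ yields
$$W^2\le2\sum_{i,j}\omega(S_i\cap S_j)\le18W+\tfrac12N^2h_{k+1}^2\le18W+\tfrac12W^2.$$
Thus $W\le36$, so $N\le36/h_{k+1}$, and
$$\Prob(E_{k+1}\setminus E_k)\le\sum_{i}\mu(T_i)\nu(T_i)\le\frac{36h_k^2}{h_{k+1}}=72c\,2^{-k}.$$
Summing over $k$ gives $\Prob(\bigcup_kE_k)\le145c$.

Define $\tau>0$ by $\delta_0^{2\tau}=\frac12$. If a pair lies in no $E_k$ and $\delta_{k+1}<\delta\le\delta_k$, then
$$\omega(T_\delta(x,y))\le h_k\le2^{-2^k}=\delta_{k+1}^\tau\le\delta^\tau.$$
So $\alpha,\beta\ge\tau$ outside a set of measure at most $145c$, and $c$ was arbitrary.
\end{proof}

\begin{proposition}\label{prop:exchange}
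Let $\sigma\in(0,1]$. For almost every pair,
$$\alpha>\sigma\ \Longrightarrow\ \beta\ge\gamma(\sigma,t),\qquad\text{and}\qquad
\beta>\sigma\ \Longrightarrow\ \alpha\ge\gamma(\sigma,s).$$
\end{proposition}

\begin{proof}
We prove the first implication; for the second, exchange the roles of $\mu$ and $\nu$. Write $\gamma=\gamma(\sigma,t)$, and fix $K\in\N$ and a rational $u\in(0,\gamma)$. For $\delta=2^{-n}$, let $B_n$ be the set of pairs such that
$$\mu(T_r(x,y))\le Kr^\sigma\ \text{ for all }r,\qquad\text{and}\qquad\nu(T_\delta(x,y))\ge\delta^u.$$
A pair with $\alpha>\sigma$ and $\beta<\gamma$ belongs to infinitely many $B_n$, for some choice of $K$ and $u$. By the Borel--Cantelli lemma, it is enough to show that $\Prob(B_n)\le n^{-2}$ for large $n$. Suppose that $n$ is large and this fails, and put $\kappa=n^{-5}$.

Let $Q(y)\in\D_\delta$ be the square containing $y$. There are $\delta^{-2}$ tubes and $\delta^{-2}$ squares, so the pairs with $\mu(T_\delta(x,y))\le\delta^3$ or $\nu(Q(y))\le\delta^3$ have measure at most $2\delta$. For the other pairs, each of these two masses lies in one of $3n$ dyadic ranges. Hence there are $p,q>0$ and a Borel set $B\subseteq B_n$ with $\Prob(B)\ge2\kappa$ on which
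$$p<\mu(T_\delta(x,y))\le2p,\qquad q<\nu(Q(y))\le2q.$$
Write $B^y=\{x:(x,y)\in B\}$. By Fubini's theorem, $Z=\{y:\mu(B^y)\ge\kappa\}$ has $\nu(Z)\ge\kappa$.

Let $\cP$ consist of the squares of $\D_\delta$ that meet $Z$. Each has $\nu$-mass in $(q,2q]$, so $|\cP|\ge\kappa/(2q)$. For $r\ge\delta$, the number of them in any square of $\D_r$ is
$$\lesssim r^t/q\lesssim\kappa^{-1}r^t|\cP|.$$

For each $Q\in\cP$, pick $y\in Q\cap Z$. The tubes $T_\delta(x,y)$ with $x\in B^y$ cover $B^y$, and each has $\mu$-mass at most $2p$. So we can select $M=\lceil\kappa/(2p)\rceil$ of them to form $\T(Q)$. Suppose that an $r$-tube $R$, with $r\ge\delta$, contains one of these tubes. Then $R=T_r(x,y)$ for some $x\in B^y$, and so $\mu(R)\le Kr^\sigma$. The members of $\T(Q)$ all pass through $y$, so by \eqref{eq:overlap} they have bounded overlap on $\spt\mu$. Each has $\mu$-mass greater than $p$, and therefore the number contained in $R$ is
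$$\lesssim Kr^\sigma/p\lesssim K\kappa^{-1}r^\sigma M.$$

Since $K\kappa^{-1}=Kn^5$ grows more slowly than any power of $1/\delta$, Theorem \ref{thm:RW} applies with $\eps=(\gamma-u)/2$. Thus $\T=\bigcup_{Q\in\cP}\T(Q)$ has at least $\delta^{-\gamma+\eps}M$ members. Every one of them has $\mu(T)>p$ and $\nu(T)\ge\delta^u$, so \eqref{eq:sum} gives
$$1\gtrsim\sum_{T\in\T}\mu(T)\nu(T)\ge\delta^{-\gamma+\eps}Mp\,\delta^u\ge\frac{\kappa}{2}\,\delta^{-\eps}=\frac{2^{\eps n}}{2n^5}.$$
This is false for large $n$.
\end{proof}

\begin{theorem}\label{thm:measures}
If $\nu$ vanishes on every line, then $\beta\ge\gamma(s,t)$ almost everywhere.
\end{theorem}

\begin{proof}
Replacing $s$ by $\min\{s,t,1\}$ preserves the Frostman condition and the value of $\gamma(s,t)$, so assume $s\le\min\{t,1\}$. Almost every pair satisfies the conclusion of Lemma \ref{lem:positive}, and that of Proposition \ref{prop:exchange} for all rational $\sigma\in(0,1]$. For such a pair, put $m=\min\{\alpha,\beta,s\}>0$. Letting $\sigma$ increase to $m$, we obtain
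$$\alpha\ge\gamma(m,s)=\frac{m+s}2,\qquad\beta\ge\gamma(m,t)\ge\frac{m+s}2.$$
Also $s\ge(m+s)/2$. Hence $m\ge(m+s)/2$, which means that $m=s$. So $\beta\ge\gamma(s,t)$.
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ lies in a line $\ell$, replace $Y$ by $Y\setminus\ell$. Since $X$ has more than one point, in both cases of the theorem no line that meets $Y$ contains $X$. We may assume that $\dim_H Y>0$. Fix $0<s<\dim_H X$, $0<t<\dim_H Y$ and $0<u<\gamma(s,t)$. By continuity of $\gamma$, it suffices to find $x\in X$ with $\dim_H\pi_x(Y\setminus\{x\})\ge u$. Take an $s$-Frostman measure $\mu$ and a $t$-Frostman measure $\nu$, compactly supported in $X$ and $Y$, respectively.

Suppose first that $\nu(L)>0$ for some line $L$. Then $\dim_H(Y\cap L)\ge t>u$, and there is a point $x\in X\setminus L$. The map $\pi_x$ is locally bi-Lipschitz on $L$, so this $x$ works.

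Now suppose that $\nu$ vanishes on every line. The measures have no atoms, so there are distinct points $x_0\in\spt\mu$ and $y_0\in\spt\nu$. After applying a similarity, we may assume that $x_0=(\frac14,\frac12)$ and $y_0=(\frac34,\frac34)$. Restrict the measures to the discs of radius $\frac1{100}$ about these points and normalize them. We are then in the setting of Section \ref{sec:setup}.

By Theorem \ref{thm:measures} and Fubini's theorem, there is $x\in\spt\mu$ such that $\beta(x,y)>u$ for $\nu$-almost every $y$. For large enough $K$, the set
$$F=\{y\in\spt\nu:\nu(T_\delta(x,y))\le K\delta^u\text{ for all }\delta\}\subseteq Y\setminus\{x\}$$
therefore has positive $\nu$-measure. Let $I\subseteq S^1$ be an arc of length at most $\delta$. The lines $\ell_{xy}$ with $y\in F\cap\pi_x^{-1}(I)$ all pass through $x$, and their slopes lie within $O(\delta)$ of each other. So only $O(1)$ tubes $T_\delta(x,y)$ arise from these $y$. These tubes cover $F\cap\pi_x^{-1}(I)$, and hence
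$$\nu(F\cap\pi_x^{-1}(I))\lesssim K\delta^u.$$
The mass distribution principle now gives $\dim_H\pi_x(F)\ge u$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The argument shows that almost every viewpoint works. Let $\mu$ be $s$-Frostman and $\nu$ be $t$-Frostman, with $s,t>0$ and arbitrary supports, and let $\nu$ vanish on lines. Then for $\mu$-almost every $x$, every Borel set $A$ with $\nu(A)>0$ satisfies
$$\dim_H\pi_x(A\setminus\{x\})\ge\gamma(s,t).$$
Indeed, the complement of the diagonal in $\R^2\times\R^2$ is covered by countably many products of two discs similar to the configuration of Section \ref{sec:setup}. In each product of positive measure, apply Theorem \ref{thm:measures} and the last paragraph of the proof above, with $F\cap A$ in place of $F$.
\end{remark}

\begin{remark}
Theorem \ref{thm:OSW} was not assumed above, and it follows from Theorem \ref{thm:main}. This is not an independent proof of it, because the proof of Theorem \ref{thm:RW} itself relies on \cite{OSW24}.
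\end{remark}

\end{document}
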